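# How many errors can an expander code correct in $O(n)$ time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $(c,d)$-regular bipartite graph in which sets of at most $\alpha n$ left vertices have expansion ratio $\delta$, and let $C_0$ be an inner code of distance $d_0$. If $\delta d_0>1$, the Tanner code $T(G,C_0)$ has distance greater than $\alpha n$. We ask when a linear-time decoder can correct a fraction of this distance that does not shrink as the degrees grow.

The threshold is
$$\delta^*=\frac{d_0}{d_0+\lceil d_0/2\rceil(d_0-1)}.$$
For $\delta>\delta^*$ we give a deterministic linear-time decoder for $\gamma(\delta,d_0)\alpha n$ errors. For $\delta<\delta^*$ we show, under the randomized Exponential Time Hypothesis, that no fraction $\gamma>0$ is achievable in linear time or in any fixed polynomial time. This holds on graphs of constant degree, however the hidden constants depend on $c,d,\alpha$. Under the same hypothesis, there is no $\delta<1$ for which Sipser–Spielman codes can be decoded in such time up to half their designed distance.

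## 1. Introduction

A $(c,d)$-regular bipartite graph $G$ on $L\cup R$ with $|L|=n$ is a *$(c,d,\alpha,\delta)$-expander* if $|N(S)|\ge\delta c|S|$ for all $S\subseteq L$ with $|S|\le\alpha n$. Together with a linear code $C_0\subseteq\mathbb F_2^d$ it defines the Tanner code [Tan81]
$$T(G,C_0)=\{x\in\mathbb F_2^n: x_{N(u)}\in C_0\text{ for all }u\in R\}.$$

The classical case is the even-weight code $C_0=Par$. Sipser and Spielman [SS96] corrected $(2\delta-1)\alpha n$ errors in linear time for $\delta>3/4$. Feldman et al. [FMSSW07] and Viderman [Vid13] reached about $\frac{3\delta-2}{2\delta-1}\alpha n$ errors, the latter in linear time for all $\delta>2/3$. Chen, Cheng, Li and Ouyang [CCLO23] showed that the distance guaranteed by expansion, which we call the *designed distance*, is about $\frac{\alpha n}{2(1-\delta)}$. They corrected about $\frac{3\alpha n}{16(1-\delta)}$ errors for $\delta>3/4$, and named half the designed distance as the radius to hope for.

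For inner codes of distance $d_0$, Cheng, Ouyang, Shangguan and Shen [COSS24] asked which pairs $(\delta,d_0)$ permit linear-time decoding. Improving on Dowling and Gao [DG18], they corrected $\alpha n$ errors by a randomized algorithm when $\delta d_0>3$. They also proved that $\delta d_0>1$ is necessary. Zhou and Guo [ZG25] corrected $\alpha n$ errors when $\delta d_0>2$, and a constant fraction of $\alpha n$ when $\delta>d_0/(2d_0-1)$.

Each radius quoted above has the form $\gamma\alpha n$ with $\gamma$ independent of the degrees. A guarantee of this form stays comparable to the distance when the degrees are large, as they must be for codes of high rate.

**Question 1.** For which $(\delta,d_0)$ is there a $\gamma>0$ such that, for all $c,d,\alpha$, every such code can be decoded from $\gamma\alpha n$ errors in $O_{c,d,\alpha,\delta}(n)$ time? Can one reach half the designed distance?

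### 1.1 Main results

Throughout, $d_0\ge2$, $t=\lceil d_0/2\rceil$ and $\delta^*=d_0/(d_0+t(d_0-1))$. Equivalently,
$$\delta^*=\frac{\delta^*}{d_0}+\frac{1-\delta^*}{t}.\tag{1}$$

**Decoding above the threshold.**

**Theorem 2.** If $\delta>\delta^*$, there is $\gamma=\gamma(\delta,d_0)>0$ with the following property. For every $(c,d,\alpha,\delta)$-expander $G$ and every linear inner code $C_0$ of distance at least $d_0$, a deterministic linear-time algorithm corrects $\gamma\alpha n$ errors in $T(G,C_0)$.

| $d_0$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| previous bound on $\delta$ [Vid13, ZG25] | 2/3 | 3/5 | 1/2 | 2/5 | 1/3 |
| $\delta^*$ | 2/3 | 3/7 | 2/5 | 5/17 | 2/7 |

Since $\delta^*d_0<2$, this passes the barrier $\delta d_0>2$ for every $d_0$. That was left open for $d_0>3$ in [ZG25].

**Hardness below the threshold.** Our main result is that $\delta^*$ is optimal, even though the degrees are constants on which the running time may depend arbitrarily.

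**Theorem 3.** Assume rETH. Let $\delta<\delta^*$, $\gamma>0$ and $a\ge1$. There are constants $c,d,\alpha$ and a linear code $C_0$ of distance at least $d_0$ such that no randomized $O(n^a)$-time algorithm corrects $\gamma\alpha n$ errors in $T(G,C_0)$ for all $(c,d,\alpha,\delta)$-expanders $G$. For $d_0=2$ one can take $C_0=Par$.

**Half the distance.** The next theorem applies even to lossless expanders.

**Theorem 4.** Assume rETH and let $1/2<\delta<1$. There is $\gamma<\frac1{4(1-\delta)}$ such that the following holds for all $a\ge1$ and $\gamma'>0$. For each of the two tasks below, there are constants $c,d,\alpha$ such that no randomized $O(n^a)$-time algorithm performs it for all $(c,d,\alpha,\delta)$-expanders $G$:

1. correcting $\gamma\alpha n$ errors in $T(G,Par)$;
2. correcting a number of errors equal to $\gamma'$ times the true minimum distance of $T(G,Par)$.

It is conjectured in [COSS24] that $\delta d_0>1$ suffices to correct $\Omega_{c,d,\alpha,\delta}(n)$ errors in linear time. Theorem 3 is consistent with this. It shows that below $\delta^*$ such a radius cannot be a fixed fraction of $\alpha n$. It is also consistent with Viderman's decoder for $\delta>\frac23-\frac1{6c}$, because our $c$ is large.

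### 1.2 Notation and definitions

Left vertices are *variables* and right vertices are *constraints*. A decoder receives both $G$ and the word. A randomized decoder must succeed with probability at least $2/3$.

The randomized Exponential Time Hypothesis (rETH) says that, for some $\sigma>0$, no bounded-error algorithm decides 3SAT on $\nu$ variables in time $O(2^{\sigma\nu})$. By the sparsification lemma [IPZ01], $\nu$ may count variables and clauses together.

We write $\mathbb F=\mathbb F_q$, where $q$ is always a power of $2$. The coordinatewise product is $\circ$, and $v^{(j)}$ is the coordinatewise $j$-th power of $v$. Auxiliary letters are local to their section.

### 1.3 Related work

Our decoder alternates between finding a candidate support and solving on it, as CoSaMP does [NT09]. The first step combines Viderman's rule for finding erasures with voting by inner decoders [DG18, COSS24, ZG25]. The second uses the local polytopes of LP decoding [FMSSW07].

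The lower bounds borrow from the PCP literature. Khot [Kho06] derived hardness of expansion-type problems from the minimum distance problem. We use the vector-valued Hadamard tests of Guruswami, Lin, Ren, Sun and Wu [GLRSW24]. We keep the proof length linear with multiplication codes, following Bitansky et al. [BHIRW24]. Our graphs are related to the Grassmann graphs studied by Khot, Minzer and Safra [KMS23], but we analyze them with the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [GGMT25].

### 1.4 Key ideas

Equation (1) describes the extremal error set. Each corrupt variable sends a $1-\delta^*$ fraction of its edges to violated constraints that see $t$ errors, too many for unique inner decoding. Its other edges go to satisfied constraints that see $d_0$ errors. This set has expansion exactly $\delta^*$. Correct variables can imitate it by using the same violated constraints, and they still expand by $\delta^*$ if their other edges rarely collide.

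To build such a configuration from a formula, we take three steps.

- (a) We hide the satisfying assignment in a subspace $A\subseteq\mathbb F^N$ of constant dimension $k$. It is the only subspace of that dimension with large intersection with many given test subspaces.
- (b) We label variables by tuples of vectors, and corrupt those whose label lies in $A^\perp$. Dimension counting determines the syndrome without knowledge of $A$. Since $k$ is constant, the errors have constant density and the constraints have constant size.
- (c) We show that a small set with too many collisions must be close to a subspace. The tests then exclude every subspace except $A^\perp$.

### 1.5 Directions for future research

- The case $\delta=\delta^*$ and the best value of $\gamma$ above the threshold are not determined here.
- Our constants $c,d,\alpha$ depend on the exponent $a$. Is there one choice that is hard for all polynomial-time decoders?
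- Do the lower bounds survive unlimited preprocessing of $G$?

## 2. Auxiliary lemmas

The first lemma is the Balog–Szemerédi–Gowers theorem [TV06, Theorem 2.29], followed by Ruzsa's triangle inequality and [GGMT25, Theorem 1.2]. All exponents $O(1)$ are absolute.

**Lemma 5.** Let $\Delta\ge2$, and let $Y,Z,T$ be subsets of an $\mathbb F_2$-space, each of size at most $\Delta n_0$. Suppose that $y+z\in T$ for at least $n_0^2/\Delta$ pairs $(y,z)\in Y\times Z$. Then some subgroup of size at most $\Delta^{O(1)}n_0$ has a coset containing at least $n_0/\Delta^{O(1)}$ elements of $Y$.

The second follows from the algebraic-geometry codes constructed in [SAKSD01]. Their genus is at most $M/7$ at length $M$, and we take divisors of degrees $M/4$ and $M/2$.

**Lemma 6.** In time $\mathrm{poly}(h)$ one can construct linear codes $C,C'\subseteq\mathbb F_{64}^M$ with $M=O(h)$, such that $C$ is systematic of dimension $h$, $C\circ C\subseteq C'$, and $C'$ has distance at least $M/2$.

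The third is a variant of an argument of Flanders [Fla62].

**Lemma 7.** Consider an $\mathbb F_2$-linear space of maps $U\to V$, all of rank at most $r$. There are subspaces $U_0$ of codimension at most $2r$ and $V_0$ of dimension at most $2r$ such that every map sends $U_0$ into $V_0$.

*Proof.* We may assume that the maximum rank is $r\ge1$, attained by $\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Let $\left(\begin{smallmatrix}P&Q\\Q'&Z\end{smallmatrix}\right)$ be any member, and restrict $Z$ to a maximal invertible submatrix, of size $\rho$. Let $P'$ be the Schur complement. This member and its sum with the first one have ranks at least $\rho+\operatorname{rank}P'$ and $\rho+\operatorname{rank}(P'+I)$. Adding gives $2\rho+r\le2r$. So all blocks $Z$ have rank at most $r/2$, and we apply induction to them. ∎

Finally, let $n$ variables be divided into *classes* of size at least $n^{1/3}$. A *template* is a set of $n$ positions, grouped into ordered blocks of size $d$, with each class owning as many positions as it has variables. Take $c$ templates. Place the variables into each by an independent uniformly random class-preserving bijection. With the blocks as constraints, this gives a $(c,d)$-regular graph.

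**Lemma 8.** If $c\ge c_0(d,\epsilon)$, then with probability $1-o(1)$ as $n\to\infty$, every $S\subseteq L$ satisfies $|N(S)|\ge\mathbb E|N(S)|-\epsilon c|S|$.

*Proof.* As in [BL06], it suffices to treat sets that are connected through shared constraints. Indeed, $|N(S)|$ is additive over components and its expectation is subadditive. Let $s=|S|$.

If $s\le\ln n$, each of the $cs$ placements falls into an already used block with probability at most $2ds/n^{1/3}$. The union bound $n^s2^{cs}(2ds/n^{1/3})^{\epsilon cs}$ sums to $o(1)$ when $\epsilon c\ge6$.

For fixed $S$, a transposition in one bijection changes $|N(S)|$ by at most $1$. By Azuma's inequality, a downward deviation of $\epsilon cs/2$ has probability at most $e^{-\epsilon^2cs/8}$. A connected set is specified by a root and one of at most $(ecd)^s$ trees whose edges name a template and a place in a block. Following the tree reveals at most $2s$ placements. Conditioning on them can be simulated by $2s\le\epsilon cs/2$ transpositions. So the failure probability for $s>\ln n$ is at most $\sum_{s>\ln n}n(ecd)^se^{-\epsilon^2cs/8}=o(1)$. ∎

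## 3. Deterministic decoding: Proof of Theorem 2

Let $y$ be the transmitted codeword and $x$ the current word. Let $F$ be the set of corrupt variables and $U$ the set of violated constraints. The assumption $\delta>\delta^*$ gives $\delta d_0>1$ and
$$\eta:=\tfrac14\Big(\delta-\frac\delta{d_0}-\frac{1-\delta}t\Big)>0.$$
Put $C_1=\frac{2(d_0+1)}{\delta d_0-1}$, $\zeta=\frac1{4C_1}$ and $\ell=\lceil\eta^{-1}\ln(1/\zeta)\rceil$. Define
$$K_0=0,\qquad s_i=\Big\lceil\frac{K_i}{\eta\zeta}\Big\rceil,\qquad K_{i+1}=K_i+\frac{(K_i+1)(1+t2^{s_i})}\eta,\qquad\gamma=\frac1{K_\ell+1}.$$
The decoder repeats $x\leftarrow\mathrm{Repair}(x,\mathrm{Locate}(x))$ until $U=\emptyset$. In the next two lemmas, assume $1\le|F|\le\gamma\alpha n$ and that $U$ is given.

**Lemma 9.** In time $O(|F|)$, Locate returns a set $E$ with $|E|\le K_\ell|F|$ and $|F\setminus E|\le\zeta|F|$.

**Lemma 10.** Given such an $E$, Repair takes time $O(|F|)$ and leaves at most $|F|/2$ errors.

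*Proof of Theorem 2.* Compute $U$ once and update it after each change to $x$. The number of errors at least halves in every round, so the running times form a geometric series with sum $O(n)$. The code has distance greater than $\alpha n$, so $U=\emptyset$ only when $x=y$. ∎

### 3.1 Finding most of the errors – Locate

Start with $E=\emptyset$. For $i=0,\dots,\ell-1$, do the following.

1. Let $Z=U\cup N(E)$. Let $P$ be the set of variables with more than $(1-\delta+\eta)c$ neighbors in $Z$.
2. Call a constraint *crowded* if it has more than $s_i$ neighbors in $E$. Each uncrowded $u\in Z$ lists the words of $C_0$ that differ from $x_{N(u)}$ in fewer than $t$ positions outside $E$. It votes for all those positions.
3. Let $Q$ be the set of variables with at least $\eta c$ votes. Add $P\cup Q$ to $E$.

*Proof of Lemma 9.* Suppose that $|E|\le K_i|F|$, so that $|Z|\le c(K_i+1)|F|$. Any $P'\subseteq P$ of size at most $\alpha n$ satisfies $\delta c|P'|\le|Z|+(\delta-\eta)c|P'|$. Since $|Z|/(\eta c)+1\le\alpha n$, this gives $|P|\le|Z|/(\eta c)$.

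Two listed words that agree on $E$ differ in at most $2(t-1)<d_0$ places, so they are equal. Each list therefore has size at most $2^{s_i}$, and $|Q|\le t2^{s_i}|Z|/(\eta c)$. This proves the size bound. The time bound follows because $P,Q\subseteq N(Z)$.

Now suppose that $F'=F\setminus E$ has more than $\zeta|F|$ elements. Give each edge $vu$ with $v\in F'$ the weight $1/|N(u)\cap F'|$. The total weight is $|N(F')|\ge\delta c|F'|$. Crowded constraints carry weight at most $c|E|/(s_i+1)\le\eta c|F'|$.

Consider the remaining edges of a variable $v\in F'\setminus(P\cup Q)$. An edge to a constraint outside $Z$ has weight at most $1/d_0$. An edge into $Z$ has weight at most $1/t$, unless that constraint votes for $v$. So these edges weigh at most $(\frac\delta{d_0}+\frac{1-\delta}t+2\eta)c=(\delta-2\eta)c$ in total. Hence
$$\delta|F'|\le|F'\cap(P\cup Q)|+(\delta-2\eta)|F'|+\eta|F'|.$$
The round thus captures an $\eta$ fraction of $F'$, and $(1-\eta)^\ell\le\zeta$. ∎

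### 3.2 Correcting the located errors – Repair

For $w\in[0,1]^n$ that agrees with $x$ outside $E$, let
$$\Psi(w)=\sum_{u\in R}\operatorname{dist}_{\ell_1}\big(w_{N(u)},\operatorname{conv}C_0\big).$$
Repair runs $T=\lceil K_\ell/\zeta\rceil^2$ steps of projected subgradient descent on $\Psi$, with step size $1/(c\sqrt T)$. It then rounds the average iterate to a nearest binary word.

*Proof of Lemma 10.* Only constraints in $U\cup N(E)$ contribute to $\Psi$. Each term is a maximum of finitely many rational affine functions, determined by $C_0$, with slopes in $[-1,1]$. So all numbers have bounded length, and the time is $O(|F|)$.

The domain has diameter $\sqrt{|E|}$ and $\Psi$ is $c\sqrt{|E|}$-Lipschitz. By [Bub15, Theorem 3.2], the average iterate $w$ satisfies $\Psi(w)\le\min\Psi+c|E|/\sqrt T$. Copying $y$ on $E$ shows that $\min\Psi\le c|F\setminus E|$. Hence $\Psi(w)\le2\zeta c|F|$.

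Let $f_v=|w_v-y_v|$. For a point $p\in\operatorname{conv}C_0$, the vector $|p-y_{N(u)}|$ is a convex combination of binary vectors of weight $0$ or at least $d_0$. Its sum is therefore at least $d_0$ times its maximum. Apply this to the point nearest to $w_{N(u)}$ and sum over $u$:
$$d_0\sum_u\max_{v\in N(u)}f_v\le c\|f\|_1+(d_0+1)\Psi(w).$$
The level sets of $f$ lie in $E\cup F$, so they expand, and the left side is at least $d_0\delta c\|f\|_1$. Rounding leaves at most $2\|f\|_1\le C_1\Psi(w)/c\le|F|/2$ errors. ∎

## 4. The lower bounds: Proof of Theorems 3 and 4

**Definition 11.** Subspaces $B_1,\dots,B_m\subseteq\mathbb F^N$ and an integer $g\ge1$ *hide* a $k$-dimensional subspace $A$ with soundness $\epsilon$ if:

- $\dim(A\cap B_i)\ge g$ for all $i$;
- every subspace $A'\ne A$ of dimension at most $k$ has $\Pr_i[\dim(A'\cap B_i)\ge g]\le\epsilon$.

**Proposition 12.** For all $\epsilon,\sigma,q_0>0$ there are constants $q\ge q_0$, $g$, $k_0$ and a randomized $2^{O(\sigma\nu)}$-time algorithm with the following property. It maps a 3CNF of large size $\nu$ to subspaces $B_1,\dots,B_m\subseteq\mathbb F_q^N$, where $N=\Theta(\nu)$ and $m\le q^N\le2^{\sigma\nu}$. If the formula is satisfiable, then with probability $\Omega(1/\nu)$ they hide, with soundness $\epsilon$, a subspace of dimension at most $k_0$. A satisfying assignment can be computed from that subspace in polynomial time.

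For $\beta\in(0,1)$, $x\in[0,1]$ and $y\ge0$, define
$$\Phi_\beta(x,y)=\begin{cases}\beta(x/d_0+y)+(1-\beta)x/t,&d_0\ge3,\\[2pt] \beta(x-x^2/2+y)+(1-\beta)\big(1-(1-x)e^{-y}\big),&d_0=2.\end{cases}$$
When $d_0=2$, the second expression is at least the first.

**Proposition 13.** Fix $d_0$, a rational $\beta\in(0,1)$, and $K,\epsilon'>0$. There are $\epsilon,q_0,C$ such that the following holds for all constants $q\ge q_0$, $k$, $g$. Given subspaces that hide a $k$-dimensional $A$ with soundness $\epsilon/2$, a randomized algorithm running in time $O((mq^N)^C)$ outputs a $(c,d)$-regular graph $G$, a code $C_0$ and a word, such that:

1. $C_0$ has distance at least $d_0$, and $C_0=Par$ if $d_0=2$;
2. the word differs from a codeword of $T(G,C_0)$ on a set $F$, from which $A$ is computable in polynomial time;
3. $c$, $d$, $C_0$ and $|F|/n\le1/K$ depend only on the constants above;
4. with probability $1-o(1)$ as $N\to\infty$, every $S\subseteq L$ with $|S|\le K|F|$ satisfies
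$$|N(S)|\ge c|F|\,\Phi_\beta\Big(\frac{|S\cap F|}{|F|},\frac{|S\setminus F|}{|F|}\Big)-\epsilon'c|S|.$$

We first deduce the theorems from these two propositions.

*Proof of Theorem 3.* Take $\beta=\delta^*$, $K=1/\gamma$, $\epsilon'=\delta^*-\delta$ and $\alpha=K|F|/n$. By (1), $\Phi_\beta(x,y)\ge\delta^*(x+y)$. So $G$ is a $(c,d,\alpha,\delta)$-expander and $|F|=\gamma\alpha n$.

Apply Proposition 12 with soundness $\epsilon/2$ and a small $\sigma$. The values $g\le k\le k_0$ give finitely many tuples $(c,d,\alpha,C_0)$. Suppose that each had an $O(n^a)$-time decoder. We try every $k$, decode, recover $A$, and check the resulting assignment. With $O(\nu)$ repetitions, this solves 3SAT in time $2^{O(aC\sigma\nu)}$. Since $C$ does not depend on $\sigma$, this contradicts rETH. So one of the tuples has no such decoder. ∎

*Proof of Theorem 4.* We use the same reduction with other parameters. For $d_0=2$,
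$$x+y-\Phi_\beta(x,y)=\beta x^2/2+(1-\beta)\chi(x,y),\qquad\chi(x,y)=y-(1-x)(1-e^{-y}).$$
Here $\chi\le xy+y^2/2$, with strict inequality for $y>0$. Let $\lambda_\beta=1-\Phi_\beta/(x+y)$, extended continuously by $0$ at the origin.

For task 1, let $K'=4(1-\delta)$. On the compact region $x+y\le K'$ we have $\lambda_{1/2}\le(x+y)/4\le1-\delta$. The value $1-\delta$ can be attained only at $(K',0)$. Near that point, $\partial\lambda_\beta/\partial\beta>0$. So for a rational $\beta$ slightly below $1/2$, the maximum of $\lambda_\beta$ is strictly less than $1-\delta$. By continuity this remains true on $x+y\le K$ for some $K>K'$. Take $\epsilon'$ small, $\alpha=K|F|/n$ and $\gamma=1/K$.

For task 2, take $\beta=2/3$, $K=1+1/\gamma'$ and $\epsilon'$ small. Sets of size at most $K|F|$ have expansion ratio above $1/2$, so the distance exceeds $K|F|$. Also $\lambda_\beta\le(x+y)/3$, so $G$ is a $(c,d,\alpha,\delta)$-expander for $\alpha=(1-\delta)|F|/n$. ∎

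## 5. Hiding an assignment in a subspace: Proof of Proposition 12

Let $\kappa$ be a large constant. In Sections 5.1–5.3, $o(1)$ refers to $\kappa\to\infty$.

### 5.1 Encoding the assignment as a linear map

Write the formula as a system of affine equations and single products over $\mathbb F_2$ in $O(\nu)$ unknowns, and add random affine equations. By [VV86], a satisfiable system is left with exactly one solution with probability $\Omega(1/\nu)$. Assume that this happens. After copying variables, we can arrange the unknowns in blocks $y_1,\dots,y_\kappa\in\mathbb F_2^h$, with $h=\Theta(\nu/\kappa)$, so that the system is affine in the entries of the $y_i$ and the $y_i\circ y_j$.

Using Lemma 6, encode $y_i$ as $\hat y_i\in C$, and put $\pi_{ij}=\hat y_i\circ\hat y_j$. Expanding these vectors in a basis of $\mathbb F_{64}$ gives $x_1,\dots,x_{r_1}\in\mathbb F_2^M$, where $r_1=6(\kappa+\kappa^2)$. Three conditions are $\mathbb F_2$-affine: each $\hat y_i$ encodes a binary vector, each $\pi_{ij}$ lies in $C'$, and the original system holds on the first $h$ coordinates. Write them as
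$$\sum_jQ_{ej}x_j=v_e\qquad(e\in[r_1]),$$
with binary $M\times M$ matrices $Q_{ej}$. Adding the vectors $x_{ejl}=Q_{ej}x_l$ gives $r=r_1+r_1^3$ binary *rows*.

Let $q=2^\ell$ be the least power of $64$ that is at least $r^2$. Let $W^*:\mathbb F^r\to\mathbb F^M$ be the linear map sending the standard basis to the rows.

For an arbitrary affine map $W$, consider five random identities. Each linear combination of rows stands for the value of $W$ at its coefficient vector. The choices $\xi\in\mathbb F^M$, $\theta\in\mathbb F^r$, $p\in[M]$ and all scalars are uniform.

1. $\langle\xi,W(0)\rangle=0$.
2. $\langle\xi,W(\theta)\rangle^2=\langle\xi^{(2)},W(\theta^{(2)})\rangle$.
3. $\langle\xi,\sum\lambda_{ej}\mu_lx_{ejl}\rangle=\langle\xi,(\sum\lambda_{ej}Q_{ej})\sum\mu_lx_l\rangle$.
4. $\langle\xi,\sum_{e,j}\mu_ex_{ejj}\rangle=\langle\xi,\sum\mu_ev_e\rangle$.
5. $(\sum\mu_i\hat y_i)_p(\sum\mu'_j\hat y_j)_p=(\sum\mu_i\mu'_j\pi_{ij})_p$.

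The map $W^*$ always satisfies them. In order, they test that $W$ is linear, that its rows are binary, that the rows $x_{ejl}$ are correct, that the affine conditions hold, and that the products are correct. By the Schwartz–Zippel lemma and the distance of $C'$, every $W\ne W^*$ violates one of them with probability at least $1/3$.

Each identity has the form $f_1f_2=f_3$, where each $f_i$ is a *read* $a+\langle\xi',W(\eta)\rangle$.

### 5.2 The test subspaces

A *symbol* at $\theta\in\mathbb F^r$ is a vector $(z,z\theta,u)\in\mathbb S:=\mathbb F\times\mathbb F^r\times\mathbb F^M$. It *follows* $W$ if $u=zW(\theta)$. A *gadget* consists of some random points, each uniformly distributed, together with homogeneous linear equations on symbols at these points. Fix $\omega\in\mathbb F\setminus\{0,1\}$.

**Identity gadget (6 points).** For each read choose a fresh uniform $\theta$, and use the points $\eta+\theta$ and $\eta+\omega\theta$. For read $i$, require the two symbols to have the same first coordinate $z_i$. If $u,u'$ are their last parts, put
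$$\phi_i=az_i+\langle\xi',(\omega u+u')/(1+\omega)\rangle.$$
Require $z_2=\phi_1$, $z_3=z_1$ and $\phi_2=\phi_3$. For symbols following $W$ we have $\phi_i=z_if_i$. So the solutions following $W$ have dimension $1$ if the identity holds, and $0$ otherwise.

**Cycle gadget ($\ell+1$ points).** Choose $\theta$ and $\xi$ uniformly. Use symbols $(z_j,\cdot,u_j)$ at $\theta^{(2^j)}$ for $j\in\mathbb Z/\ell$, and a symbol $(z_*,\cdot,u_*)$ at $\omega\theta$. Require
$$z_{j+1}=\langle\xi^{(2^j)},u_j\rangle\quad\text{for all }j,\qquad\langle\xi,u_*\rangle=0.$$
For symbols following $W^*$, put $a=\langle\xi,W^*(\theta)\rangle$. The equations become $z_{j+1}=a^{2^j}z_j$ and $az_*=0$. Since $a=0$ or $a^{q-1}=1$, they always have a nonzero solution.

For any fixed affine $W$, the solutions following $W$ have dimension at most $1$, except with probability $2/q$. Indeed, $z_0$ determines the cycle, and $z_*=0$ unless $\langle\xi,W(\omega\theta)\rangle=0$. If $W=0$, all $z_j$ vanish. The purpose of this gadget is to exclude symbols with $z=0$.

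**Free gadget (1 point).** This is a uniform point with no equation.

A *test* consists of the following independent gadgets: $\ell$ for each of the five identities, $30\ell$ cycle gadgets, and $b_2=11b_1^2$ free gadgets. Here $b_1=O(\ell^2)$ is the number of points in the non-free gadgets. List the points as $\theta_1,\dots,\theta_b$, with $b=b_1+b_2$ and the free points last. Let $g=35\ell+b_2$ be the number of gadgets.

A test is *proper* if its points have distinct first coordinates. This fails with probability $O(b^2/\sqrt q)$, because $\gcd(2^j-1,q-1)\le\sqrt q$ for $0<j<\ell$.

Put $T=10b$ and $D=Tr$. Let $P_e$ be the space of polynomials of degree at most $e$ in $X=(X_1,\dots,X_r)$, and let $k_e=\dim P_e$. We have $k_{e-1}/k_e=e/(e+r)$, and $r\ge b$ for large $\kappa$. Hence
$$k_{D+1}\le(1+1/T)k_D,\qquad k_{D-2}<(1-1.6/T)k_D,\qquad k_{D-b}\ge0.9k_D.\tag{2}$$

Work in $\mathcal U=\operatorname{Hom}(P_D,\mathbb S)$, and write $[\theta,v]$ for the map $p\mapsto p(\theta)v$. Let $E_\theta$ be the space of all $[\theta,v]$ with $v$ a symbol at $\theta$, and let $E_\Theta=\sum_{\theta\in\Theta}E_\theta$. Define
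$$B=\Big\{\sum_j[\theta_j,v_j]:(v_j)\text{ satisfies the test}\Big\},\qquad A^*=\operatorname{span}_\theta\,[\theta,(1,\theta,W^*(\theta))].$$
Then $\dim A^*\le k_{D+1}$, and $\dim(A^*\cap B)\ge g$ for every proper test.

**Lemma 14.** Fix $\epsilon>0$ and let $\kappa$ be large. If a subspace $A\subseteq\mathcal U$ has $\dim A\le(1+\frac1{2T})k_{D+1}$ and $\Pr[\dim(A\cap B)\ge g]\ge\epsilon$, then $A\supseteq A^*$.

### 5.3 Proof of Lemma 14

We say that $U\subseteq P_D$ *interpolates* on a list of points if it realizes all possible values there.

**Claim 15.** Let $j\in\{b_1,b\}$. A fixed subspace $U\subseteq P_D$ of codimension at most $k_D/(4j)$ interpolates on $\theta_1,\dots,\theta_j$ with probability $1-o(1)$.

*Proof.* By (2), some nonzero $p\in P_{D-b}$ satisfies $X_1^ip\in U$ for all $i<j$. With probability $1-o(1)$ the test is proper and $p$ is nonzero at all its points. Then these polynomials interpolate. ∎

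**Step 1: finding symbols at many points.** Fix the set $\Theta_2$ of free points, and let $\Theta_1$ be the random set of the other points. We claim that, modulo $E_{\Theta_2}$, the spaces $A$ and $E_{\Theta_1}$ meet in dimension at least $b_2$ with probability only $o(1)$.

Suppose not. By Claim 15 we can successively choose $\lceil k_D/(5b_1^2)\rceil$ such sets $\Theta_1$, so that the polynomials vanishing on $\Theta_2$ and on the earlier sets interpolate on the next one. Their spaces are independent modulo $E_{\Theta_2}$. Then $\dim A>2k_D$, a contradiction.

Since $g\ge b_2$, it follows that $A\cap E_{\Theta_2}\ne0$ with probability at least $\epsilon/2$. Reveal the free points one at a time and consider the first moment at which the intersection becomes nonzero. We obtain a fixed $\Theta$ with $|\Theta|<b_2$, a set $\Sigma\subseteq\mathbb F^r$ of density at least $\epsilon/(2b_2)$, and nonzero symbols $v(\theta)$ with
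$$[\theta,v(\theta)]\in A+E_\Theta\qquad(\theta\in\Sigma).$$

Shrink $\Sigma$ by a factor of at most $4$ and rescale, so that a fixed functional $f_0$ on $\mathbb S$ has $f_0(v(\theta))=1$ on $\Sigma$. We can arrange one of two cases. In the *finite case*, $f_0$ is the coordinate $z$. In the *infinite case*, $z(v(\theta))=0$ on $\Sigma$. The density of $\Sigma$ is much larger than $D/q$, so no nonzero polynomial of degree $O(D)$ vanishes on it.

**Step 2: the symbols have degree at most one.** This step follows the Berlekamp–Welch argument. For a functional $f$ on $\mathbb S$, let $Y_f$ be the space of pairs $(p,p')\in P_D^2$ that vanish on $\Theta$ and satisfy
$$f(w(p))+f_0(w(p'))=0\quad\text{for all }w\in A.$$
Then $\dim Y_f\ge2k_D-\dim A-2b_2\ge(1-1.6/T)k_D$.

Each pair satisfies $p'(\theta)=p(\theta)f(v(\theta))$ on $\Sigma$. So $p$ determines $p'$, and any two pairs satisfy $p_1p_2'=p_2p_1'$ identically. Hence $p'/p$ is a fixed rational function $\rho_f$. If its reduced numerator and denominator have maximum degree $e$, then $\dim Y_f\le k_{D-e}$. By (2), $e\le1$.

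The function $\rho_f$ agrees with $f(v(\theta))$ on $\Sigma$, outside the zeros of a nonzero polynomial in $P_D$. It follows that $f\mapsto\rho_f$ is linear. In the infinite case, $\rho_z=0$. In the finite case, $X_1$ is one of the functions $\rho_f$. So $\rho_f+X_1$ also has degree at most one, which forces the denominator of $\rho_f$ to be constant. Thus $\rho_f=f(1,X,W(X))$ for an affine map $W$.

**Step 3: the shape of $A\cap B$.** For each $f$, the first components of $Y_f$ interpolate on all $b$ points with probability $1-o(1)$, by Claim 15. So with probability $1-o(1)$ this holds for $f=z$ and for at least half of all $f$. For each such $f$, every $\sum_j[\theta_j,v_j]\in A$ satisfies
$$f(v_j)=\rho_f(\theta_j)f_0(v_j)\quad\text{for all }j.$$
A vector annihilated by half of all functionals is zero. So in the finite case, all $v_j$ follow $W$. In the infinite case, $z(v_j)=0$, and $f_0(v_j)=0$ implies $v_j=0$. Each $v_j$ then lies on a line that depends only on $A$ and the points.

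**Step 4: counting dimensions.** In the infinite case, the vector $\xi$ of a cycle gadget is independent of these lines. With probability $1-o(1)$, all symbols in all cycle gadgets must therefore vanish. Then $\dim(A\cap B)\le30\ell+b_2<g$, contrary to our assumption.

So we are in the finite case, and with probability $1-o(1)$ each gadget contributes dimension at most $1$. If $W\ne W^*$, some identity gadget contributes $0$, except with probability $(2/3)^\ell$. Hence $W=W^*$.

For all but an $o(1)$ fraction of the tests, $\dim(A\cap B)\ge g$ now forces $A$ to contain every solution following $W^*$. In particular it contains $[\theta_b,(1,\theta_b,W^*(\theta_b))]$. This holds for at least an $\epsilon/2$ fraction of the points $\theta_b$. By Schwartz–Zippel in degree $D+1$, these vectors span $A^*$. ∎

### 5.4 Compressing the ambient space

Put $k_0=k_{D+1}$, $k'=\lfloor(1+\frac1{2T})k_0\rfloor+1$ and $N=10TbM$. Let $\iota:\mathcal U\to\mathbb F^N$ be a uniformly random linear map. Let $\mathcal S$ be the union of all $E_\Theta$ with $|\Theta|\le b$. For large $\nu$ we have $|\mathcal S|\le q^{2bM}$. With probability tending to $1$, both of the following hold.

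- Any $k'$ independent vectors of $\mathcal S$ have images of rank greater than $k_0$. The failure probability is at most $(2|\mathcal S|)^{k'}q^{-(N-k_0)(k'-k_0)}$.
- The map $\iota$ is injective on $A^*+\mathbb Fw$ for every $w\in\mathcal S$. The failure probability is at most $|\mathcal S|q^{k_0+1-N}$.

Output $\iota(B)$ for every outcome of the randomness that gives a proper test. There are at most $q^N$ outcomes. Also $N\log_2q=O(\nu\log^9\kappa/\kappa)\le\sigma\nu$.

We check that these subspaces hide $\iota(A^*)$. The first condition of Definition 11 is clear. Suppose that $\dim A'\le\dim A^*$, and that $\dim(A'\cap\iota(B))\ge g$ for more than an $\epsilon$ fraction of the proper tests. Let $A$ be the span of $\mathcal S\cap\iota^{-1}(A')$. Then $\dim A<k'$ and $\iota(A\cap B)=A'\cap\iota(B)$. Lemma 14, applied with $\epsilon/2$, gives $A\supseteq A^*$. Hence $A'=\iota(A^*)$.

Finally, $\iota^{-1}(\iota(A^*))\cap E_\theta=A^*\cap E_\theta$. This is the line through $[\theta,(1,\theta,W^*(\theta))]$, because the functionals
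$$w\mapsto f(w(1))+z\big(w(f(1,X,W^*(X)))\big)$$
vanish on $A^*$. So linear algebra recovers $W^*$, and with it the assignment. ∎

## 6. Small invariant sets

Let $A$ be as in Definition 11, and put $V=\mathbb F^N$ and $H=A^\perp$. Let $s$ be an absolute constant, fixed below, and set
$$\tau=2s+1,\qquad\eta=\frac1{12\tau^2},\qquad\Omega=V^\tau,$$
$$J_i=\{0\}^s\times B_i^\perp\times V^s,\qquad D=k(s+1)-g.$$
The codimension of $H^\tau\cap J_i$ in $J_i$ is $k(s+1)-\dim(A\cap B_i)\le D$.

The group $GL_\tau(\mathbb F)$ acts on $\Omega$ by taking linear combinations of the coordinates. A function is *invariant* if it is constant on orbits. We use two elementary facts about any subspace $H'\subseteq V$.

**(O1)** If $X\notin H'^\tau$, then a given coordinate of a random point of its orbit lies in $H'$ with probability at most $1/q$.

**(O2)** Let $f:H'^\tau\to[0,1]$ be invariant with mean $\mu$. Averaging $f$ over the cosets of any subspace containing $\{0\}^{\tau-1}\times H'$ gives a function of variance at most $\mu/q$.

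For (O2), the Fourier coefficients of $f$ are constant on orbits of characters. At most a $1/q$ fraction of each nontrivial orbit is trivial on the last coordinate.

In Sections 6 and 7, logarithms have base $q$. The term $o(1)$ refers to $q\to\infty$ with $\epsilon,K,d_0$ fixed, uniformly in everything else. We write $X\sim f$ for a point drawn with probability proportional to $f$.

**Lemma 16.** Fix $K$ and $0<\epsilon<1/2$, and let $q$ be large. Let $f:\Omega\to[0,1]$ be invariant with $0<\mathbb Ef\le Kq^{-k\tau}$, and let $X\sim f$.

1. Suppose that the soundness is $\epsilon/2$ and that $f$ vanishes on $H^\tau$. With probability at least $1-3\epsilon$ over $X$ and $i$, the average of $f$ on $X+J_i$ is at most $q^{-D-1/4}$.
2. Put $h(\xi)=q^{k(\tau-1)}\mathbb E_{Y\in V^{\tau-1}}f(\xi,Y)$. There are at most $q^{2/3}$ subspaces of codimension $k$ such that, with probability at least $1-2\epsilon$, either $X_1$ lies in one of them or $h(X_1)\le q^{-\eta}$.

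### 6.1 From additive structure to subspaces

Lemma 5 only gives an $\mathbb F_2$-subspace. We need an $\mathbb F$-subspace, with exponents that do not depend on $q$.

**Lemma 17.** Let $\Delta\ge2$, $T\subseteq V$, $|T|\le\Delta n_0$, $\Gamma\subseteq T\times T$ and $|\Gamma|\ge n_0^2/\Delta$. Suppose that each $(y,z)\in\Gamma$ has $y+\lambda z\in T$ for at least $\epsilon_1q$ nonzero scalars $\lambda$, where $\epsilon_1\ge1/\Delta$ and $\epsilon_1>2/\sqrt q$. Then some $\mathbb F$-subspace of size at most $\Delta^{O(1)}n_0$ has a coset containing $n_0/\Delta^{O(1)}$ distinct first coordinates of pairs in $\Gamma$.

*Proof.* Write $\gtrsim$ for inequalities up to a factor $\Delta^{O(1)}$. Discard the first coordinates that occur in fewer than $|\Gamma|/(2|T|)$ pairs. Some $\lambda$ works for an $\epsilon_1$ fraction of the remaining pairs. Lemma 5 gives a subgroup $H_0$ with $|H_0|\lesssim n_0$, and a coset $x+H_0$ containing $\gtrsim n_0$ remaining first coordinates.

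These coordinates occur in $\gtrsim n_0^2$ pairs, and some $\lambda_1$ works for $\gtrsim n_0^2$ of them. For a coset $Q$ of $H_0$, let $e_Q$ count those with $\lambda_1z\in Q$. Then $e_Q\le|\lambda_1T\cap Q|\,|T\cap(x+Q)|$. By Cauchy–Schwarz, $\sum_Q\sqrt{e_Q}\le|T|$. So some $Q$ has $e_Q\gtrsim n_0^2$.

Average once more. For at least $\epsilon_1q/2>\sqrt q$ nonzero scalars $\lambda$, there are $\gtrsim n_0^2$ pairs $(y,z')\in(x+H_0)\times Q$ with $y+\lambda z'\in T$. The fibers of this map have size $|H_0\cap\lambda H_0|$. Hence $|H_0\cap\lambda H_0|\gtrsim|H_0|$ for these *good* scalars.

Let $\rho(\lambda)$ be the $\mathbb F_2$-rank of the map $H_0\to V/H_0$ given by multiplication by $\lambda$. It is subadditive under sums and products, and unchanged by inversion. It is $O(\log_2\Delta)$ on good scalars. For any $\mu\in\mathbb F$, the map $(\lambda,\lambda')\mapsto\lambda+\mu\lambda'$ is not injective on good pairs. So $\mu$ is a ratio of two sums of two good scalars, and $\rho(\mu)=O(\log_2\Delta)$.

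By Lemma 7, $H_0$ has a subgroup of index $\Delta^{O(1)}$ whose $\mathbb F$-span has size $\lesssim|H_0|$. This span is the required subspace. ∎

Let $(Y,Z)$ have a $GL_2(\mathbb F)$-invariant density $p(y,z)$ with respect to the uniform measure on $V^2$. Let $p(y)$ be its marginal density. Define
$$n_0=q^{N-k},\qquad u(y,z)=\max\{|\log p(y)-k|,\ |\log p(y,z)-2k|\}.$$
Fix a representative $(y_0,z_0)$ of each orbit. Given the orbit, $Y$ and $Z$ are combinations of $y_0,z_0$ whose coefficient vectors form a random basis of $\mathbb F^2$. Up to scaling, they correspond to two distinct random points of the projective line.

**Lemma 18.** There is an absolute integer $C$ such that the following holds for large $q$. Let $\mathcal E$ be an event of probability at least $\epsilon$ that depends only on the orbit of $(Y,Z)$ and on $\mathbb FY$. Then there are $\Delta_0\ge2$, a subspace $H'$, and a set $Y_0$ inside a coset of $H'$ such that, with $\Delta=(\Delta_0/\epsilon)^C$:

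- $|H'|\le\Delta n_0$ and $|Y_0|\ge n_0/\Delta$;
- each $y\in Y_0$ occurs in a pair $(y,z)\in\mathcal E$ with $\Delta_0/2\le q^{u(y,z)}<\Delta_0$;
- if $\Delta<q^{1/3}$, then $H'$ has codimension $k$ and $Y_0\subseteq H'$.

*Proof.* Within an orbit, both $u$ and $\mathcal E$ are functions of the first projective point. Call a point $\xi$ *high* if at least $\epsilon(q+1)/2$ points $\xi'$ have $u(\xi')\le u(\xi)$. Fewer than an $\epsilon/2$ fraction of the points are not high. So with probability at least $\epsilon^2/6$, the first point is high and in $\mathcal E$, and the second has no larger $u$.

For some $\Delta_0=2^j$ with $j\ge1$, the part $\Gamma$ of this event where $\Delta_0/2\le q^u<\Delta_0$ has probability at least $\epsilon^2/(6\Delta_0)$. Since $p(y,z)\le\Delta_0q^{2k}$ on $\Gamma$, we get $|\Gamma|\ge\epsilon^2n_0^2/(6\Delta_0^2)$.

The set $T=\{y:p(y)\ge q^k/\Delta_0\}$ is invariant under nonzero scalars and has size at most $\Delta_0n_0$. Each pair in $\Gamma$ has $y,z\in T$, and $y+\lambda z\in T$ for at least $\epsilon q/3$ nonzero $\lambda$. Lemma 17 gives the first two assertions.

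If $\Delta<q^{1/3}$, the size bounds force codimension $k$. If the coset were not $H'$ itself, then $T$ would contain $q-1$ disjoint multiples of $Y_0$. This would give $q-1\le\Delta\Delta_0<q^{2/3}$, which is false. ∎

### 6.2 Proof of Lemma 16

Let $f_j$ be the average of $f$ over the points that agree with $X$ in the first $j$ coordinates. Put $\lambda_j=\log(f_{j+1}/f_j)-k$. We first show that, with probability $1-o(1)$,
$$\lambda_j\le\lambda_{j+1}+\eta\qquad(0\le j\le\tau-2).\tag{3}$$

Condition on $X_1,\dots,X_j$, and let $p$ be the density of $(Y,Z)=(X_{j+1},X_{j+2})$. Then (3) fails exactly when $p(Y)^2>q^\eta p(Y,Z)$. Let $\pi$ be the probability of this given the orbit. A random basis of $\mathbb F^2$ is within total variation $2/q$ of two independent nonzero vectors. Therefore, by Markov's inequality,
$$\mathbb E\pi^2\le\Pr[p(Y)p(Z)>q^\eta p(Y,Z)]+2/q\le q^{-\eta}+2/q.$$
This proves (3). We may also assume that $\log K\le\eta$.

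**Part 1.** Put $s=12C+1$, with $C$ from Lemma 18. Condition on $X_1,\dots,X_s$ and take $(Y,Z)=(X_{s+1},X_{s+2})$. Let $b(y,i)$ be the logarithm of the average of $p$ on $y+B_i^\perp$. We claim that, with probability at least $1-2\epsilon$,
$$Y\in H\quad\text{or}\quad b(Y,i)\le g-\tfrac12+6C\,u(Y,Z).\tag{4}$$

Let $b^*(y)$ be the largest number with $\Pr_i[b(y,i)\ge b^*(y)]\ge\epsilon$. It suffices to show that the event
$$\mathcal E=\{Y\notin H,\ b^*(Y)>g-\tfrac12+6Cu\}$$
has probability below $\epsilon$. Otherwise apply Lemma 18. Put $A'=H'^\perp$ and $b_0=g-\frac12+6C\log(\Delta_0/2)$.

For all but an $\epsilon/2$ fraction of the $i$,
$$\dim(A'\cap B_i)\le g-1+4\log\Delta.\tag{5}$$
Indeed, if $\log\Delta<1/3$, then $\dim A'=k$. Also $A'\ne A$, since $Y_0\subseteq H'\setminus H$, so soundness applies directly. If $\log\Delta\ge1/3$, then $A'$ has a subspace of dimension less than $k$ and codimension at most $1+\log\Delta\le4\log\Delta$. Apply soundness to that subspace.

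The set $\{y:b(y,i)\ge b_0\}$ is a union of cosets of $B_i^\perp$ and has density at most $q^{-b_0}$. Its density in a coset of $H'$ is therefore at most $q^{\dim(A'\cap B_i)-b_0}$. On average over $i$, it contains at least an $\epsilon$ fraction of $Y_0$. By (5) and $|H'|\le\Delta^2|Y_0|$,
$$\epsilon/2\le\Delta^6q^{g-1-b_0}=(2/\epsilon)^{6C}q^{-1/2}.$$
This is false for large $q$, which proves (4). By (O1), the alternative $X_{s+1}\in H$ has overall probability at most $1/q$.

Assume now (3) and the inequality in (4). Put $Q=-\log f_s-k(s+1)$. The bounds $f_\tau\le1$ and $f_0\le q^{\eta-k\tau}$ give, respectively,
$$Q\ge\lambda_s+s\lambda_{s+1}-\tau^2\eta,\qquad Q\ge-s\lambda_s-\tau^2\eta.$$
Let $M=\max\{|\lambda_s|,|\lambda_{s+1}+\eta|\}$. By (3), $M$ equals $-\lambda_s$ or $\lambda_{s+1}+\eta$. In either case $Q\ge(s-1)M-2\tau^2\eta$. Since $u\le2M+\eta$, we get $Q\ge6Cu-3\tau^2\eta$. The logarithm of the average of $f$ on $X+J_i$ is thus
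$$\log f_s+b(Y,i)\le-k(s+1)+g-\tfrac12+3\tau^2\eta=-D-\tfrac14.$$

**Part 2.** Take $(Y,Z)=(X_1,X_2)$. If $h(X_1)>q^{-\eta}$, then $\lambda_0>-2\eta$ and $\sum_{j\ge1}\lambda_j<\eta$. Together with (3), this gives $u\le5\tau\eta$.

Choose the subspaces greedily. Let $\mathcal E$ be the event that $u\le5\tau\eta$ and $Y$ lies in no subspace chosen so far. While $\Pr[\mathcal E]\ge\epsilon$, apply Lemma 18. Here $\Delta_0\le2q^{5\tau\eta}$, so $\Delta<q^{1/3}$. We obtain a subspace of codimension $k$ that covers new values of $Y$ of total probability at least $1/(\Delta\Delta_0)\ge q^{-2/3}$. So the process stops after at most $q^{2/3}$ steps. ∎

## 7. Building the expander: Proof of Proposition 13

We keep the notation of Section 6, and take $N$ large.

### 7.1 The construction

We define two families of blocks whose positions are labeled by points of $\Omega$. A position is *true* if its label lies in $H^\tau$.

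**Silent blocks.** Fix distinct $\lambda_1,\dots,\lambda_{d_0}\in\mathbb F$. Identify $J_i$ with an extension field of $\mathbb F$, and fix a linear injection $\phi_i:\mathbb F^{D+1}\to J_i$. For each $i$, each nonzero $z\in J_i$ and each $X\in\Omega$, form a block with $d_1=d_0q^D$ positions $(e,j)\in\mathbb F^D\times[d_0]$, labeled
$$X+z\,\phi_i(e,\lambda_j).$$
Repeat the block $\lceil|\Omega|/(|J_i|-1)\rceil$ times, so that $i$ is uniform up to a factor of $2$.

Let $C_{\rm sil}$ consist of the binary words $w$ such that
$$\sum_{e,j}\frac{w_{e,j}\,p(e,\lambda_j)}{\prod_{l\ne j}(\lambda_j-\lambda_l)}=0\quad\text{for all polynomials }p\text{ of degree at most }d_0-2.$$
Such polynomials interpolate on any $d_0-1$ points, so $C_{\rm sil}$ has distance at least $d_0$.

The positions on any affine line of $\mathbb F^{D+1}$ form a codeword. If the last coordinate varies along the line, the sum is a divided difference of order $d_0-1$, which vanishes. Otherwise it is empty, or it is a multiple of the sum over $\mathbb F$ of a polynomial of degree less than $q-1$.

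The preimage of $H^\tau$ in $\mathbb F^{D+1}$ is empty or an affine subspace of codimension at most $D$. It is therefore a disjoint union of lines. So *the true positions of every silent block form a word of $C_{\rm sil}$.*

**Loud blocks.** Identify an $\mathbb F$-space $Y$ with an extension field. Let $\mathcal P_M$ contain one nonzero vector from each one-dimensional subspace of a fixed $(M+1)$-dimensional subspace of $Y$. Thus $|\mathcal P_M|=(1+O(1/q))q^M$. For $\zeta=(z,z')\in Y^2$, define the $\mathbb F$-linear map $\psi_\zeta(e)=ze+z'e^q$. For uniform $\zeta$ the following hold.

**(P1)** The points $\psi_\zeta(e)$, $e\in\mathcal P_M$, are uniform and pairwise independent.

**(P2)** A subspace $Y'$ of codimension $M$ always contains $\psi_\zeta(e)$ for an odd number of $e\in\mathcal P_M$. Given $\psi_\zeta(e)=y\in Y'$, it contains no other such point with probability at least $1-1/(q-1)$.

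Property (P1) holds because $ee'^q\ne e'e^q$ for independent $e,e'$. For (P2), the count has the form $1+q+\dots+q^j$, while the expected number of other points is at most $q/(q-1)$.

Let $\rho$ be a constant such that $\min\{1,a^\rho/\rho!\}\le\epsilon a$ for all $a\ge0$. Choose $\zeta\in V^2$ uniformly. Independently, choose uniform and $\rho$-wise independent $\zeta_e\in(V^{\tau-1})^2$ for $e\in\mathcal P_k$, as the values of a random polynomial of degree less than $\rho$. Each outcome gives a block with $d_2=(1+o(1))tq^{k\tau}$ positions $(e,e',j)\in\mathcal P_k\times\mathcal P_{k(\tau-1)}\times[t]$, labeled
$$\big(\psi_\zeta(e),\psi_{\zeta_e}(e')\big).$$
Let $C_{\rm loud}$ be the $t$-fold repetition of the even-weight code. It has distance $2t\ge d_0$. By (P2), the true positions form the $t$-fold repetition of a word of odd weight. So *they lie in a known coset of $C_{\rm loud}$.*

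**The graph and the word.** In each family, all points of $\Omega$ occur equally often as labels. Repeat the families so that each point occurs the same number $\Lambda$ of times in both, where $|\Omega|\le\Lambda\le O((mq^N)^{O(\rho)})$. Create $\Lambda$ *real* variables for each point, $n_1=\Lambda|\Omega|$ in total. Add $n_1d_2/d_1$ *dummy* variables. The real variables over each orbit form a class, and so do the dummies.

Let $d=d_1+d_2$. Let $C_0=C_{\rm sil}\oplus C_{\rm loud}$ if $d_0\ge3$. If $d_0=2$, let $C_0=Par$, which contains this direct sum.

The *silent template* consists of the silent blocks, each completed by $d_2$ dummy positions. The *loud template* consists of the loud blocks, each completed by $d_1$ dummy positions, together with blocks made of the remaining dummy positions. Apply Lemma 8, with error $\epsilon'/2$, to $\beta c$ silent and $(1-\beta)c$ loud templates.

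Let $F$ be the set of real variables over $H^\tau$. Then $|F|=q^{-k\tau}n_1$, and $F$ determines $A$. At every constraint we know the coset of $C_0$ that contains the local view of $1_F$. Gaussian elimination finds a word with these cosets, and it differs from a codeword exactly on $F$. This proves assertions 1–3.

### 7.2 Expansion

Fix $S$ with $|S|\le K|F|$. Let $S_1=S\cap F$, let $S_2$ be the set of its other real variables, and let $S_3$ be the set of its dummies. Put $x=|S_1|/|F|$ and $y=|S_2|/|F|$. The *profile* of a set of real variables maps $X\in\Omega$ to the fraction of the class of $X$ that lies in the set. It is an invariant function.

**Claim 19.** In the silent template, the expected number of blocks meeting $S$ is at least $|S_1|/d_0+|S_2|+|S_3|-O(\epsilon|S|)$. If $d_0=2$, the first term can be replaced by $(1-x/2)|S_1|$.

**Claim 20.** In the loud template, this expectation is at least $|S_1|/t-O(\epsilon|S|)$. If $d_0=2$, it is at least $(1-(1-x)e^{-y})|F|+|S_3|-O(\epsilon|S|)$.

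The function $1-(1-x)e^{-y}$ is $1$-Lipschitz in $y$. So for small $\epsilon$, the two claims and Lemma 8 give assertion 4, which completes the proof of Proposition 13.

*Proof of Claim 19.* We first show that a random variable of $S_2\cup S_3$ shares its block with no other variable of $S\cup F$, except with probability $O(\epsilon)$.

There are $n_1/d_1$ blocks, and $|S\cup F|=o(n_1/d_1)$ because $D<k\tau$. So collisions involving a dummy have probability $o(1)$.

A random variable of $S_2$ gets a label $X\sim f$, where $f$ is the profile of $S_2$. All labels in its block have first coordinate $X_1$. By (O1), the block meets $F$ with probability at most $1/q$. Given $X$ and $i$, every other label is uniform on $(X+J_i)\setminus\{X\}$. A position labeled $X'$ holds another variable of $S_2$ with probability at most $f(X')$. By Lemma 16(1), outside an event of probability $6\epsilon$, the expected number of such positions is at most $2d_1q^{-D-1/4}=o(1)$.

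It remains to count the blocks meeting $S_1$. Call a block *clean* if $\dim(A\cap B_i)=g$ and $z\phi_i(e,0)\notin H^\tau$ for all $e\ne0$. Soundness, applied to a hyperplane of $A$, shows that the first condition fails with probability at most $\epsilon$. Given the first, the second fails with probability at most $\frac{q^D-1}{q-1}q^{-D}=o(1)$. A clean block has at most one true position for each $j\in[d_0]$. This gives the term $|S_1|/d_0$.

Let $d_0=2$, and let $f$ now be the profile of $S_1$. In a clean block, a variable with label $X$ can collide within $S_1$ only at the $q^D$ positions with the other value of $j$. The expected number of such collisions is at most $1+o(1)$ times the average of $f$ on $X+(J_i\cap H^\tau)$. By (O2), the mean of that average over $X\sim f$ is at most $x+1/q$. So the expected number of colliding pairs is at most $(x/2+o(1))|S_1|$. ∎

*Proof of Claim 20.* By (P2), the block of a variable of $S_1$ has exactly $t$ true positions with probability $1-o(1)$. This proves the first bound.

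Let $d_0=2$. A dummy of $S$ shares its block with a real variable or with another dummy of $S$ with probability $o(1)$. There are $(1-o(1))|F|$ loud blocks. Put $\mu=x+y$. It suffices to show that a random loud block misses $S_1\cup S_2$ with probability at most $(1-x)e^{-y}+O(\epsilon\mu)$.

Let $f$ be the profile of $S_1\cup S_2$. Sampling without replacement only lowers the chance of a miss. We may therefore mark the positions independently, each with probability $f$ of its label.

Given $\zeta$, let $p_e$ be the probability that some position with first index $e$ is marked. These events are $\rho$-wise independent, and $\mathbb E\sum_ep_e\le2\mu$. By the Bonferroni inequalities and the choice of $\rho$, the probability of a miss is at most
$$\mathbb E\prod_e(1-p_e)+2\epsilon\mu.$$

Take $H_1,\dots,H_M$, with $M\le q^{2/3}$, from Lemma 16(2), and put $H_0=H$. Let $f^{l}$ be $f$ restricted to $H_l^\tau\setminus\bigcup_{j<l}H_j^\tau$. Let $\mu_l$ be its mean on $H_l^\tau$, so that $\mu_0=x$. For $\xi\in H_l$, let $h_l(\xi)$ be its mean on $\{\xi\}\times H_l^{\tau-1}$.

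Call $\xi\in V$ *light* if it lies in no $H_l$ and $h(\xi)\le q^{-\eta}$. Put $\mu_*=\mu\Pr_{X\sim f}[X_1\text{ is light}]$. By Lemma 16(2) and (O1),
$$\mu_*+\sum_{l\ge1}\mu_l\ge y-3\epsilon\mu.\tag{6}$$

Write $\xi_e=\psi_\zeta(e)$. If $\xi_e$ is light, (P1) gives $p_e\ge(1-o(1))h(\xi_e)$. If $\xi_e\in H_l$, (P2) gives $p_e\ge(1-o(1))h_l(\xi_e)$. We collect these contributions in the following random variables.

- Let $Z_*$ be the sum of $h(\xi_e)$ over the light $\xi_e$. By (P1), it has mean $(1+o(1))\mu_*$ and variance $O(q^{-\eta}\mu)$.
- Let $Z_l=h_l(\xi_e)$ if $e$ is the only index with $\xi_e\in H_l$, and let $Z_l=0$ if there are several. By (P2) and (O2), it has mean $(1+o(1))\mu_l$ and variance $O(\mu_l/q)$.

By Cauchy–Schwarz, $Z=Z_*+\sum_{l\ge1}Z_l$ has variance $O((q^{-\eta}+M/q)\mu)=o(\mu)$.

Discard $Z_l$ whenever its point $\xi_e$ also lies in an earlier $H_j$. By (O1), this loses $O(M\mu/q)=o(\mu)$ in expectation. The remaining terms come from distinct indices $e$. Therefore
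$$\mathbb E\prod_e(1-p_e)\le\mathbb E\big[(1-Z_0)e^{-Z}\big]+o(\mu).$$
The function $(1-a)e^{-b}$ has bounded first and second derivatives on $[0,1]\times[0,\infty)$. Taylor's theorem, the variance bounds and (6) show that the right side is at most $(1-x)e^{-y}+O(\epsilon\mu)$. ∎

## References

- [BHIRW24] N. Bitansky, P. Harsha, Y. Ishai, R. Rothblum, D. Wu. Dot-product proofs and their applications. FOCS 2024.
- [BL06] Y. Bilu, N. Linial. Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica*, 2006.
- [Bub15] S. Bubeck. Convex optimization: algorithms and complexity. *Found. Trends Mach. Learn.*, 2015.
- [CCLO23] X. Chen, K. Cheng, X. Li, M. Ouyang. Improved decoding of expander codes. *IEEE Trans. Inf. Theory*, 2023. arXiv:2111.07629.
- [COSS24] K. Cheng, M. Ouyang, C. Shangguan, Y. Shen. When can an expander code correct $\Omega(n)$ errors in $O(n)$ time? RANDOM 2024. arXiv:2312.16087.
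- [DG18] M. Dowling, S. Gao. Fast decoding of expander codes. *IEEE Trans. Inf. Theory*, 2018.
- [Fla62] H. Flanders. On spaces of linear transformations with bounded rank. *J. London Math. Soc.*, 1962.
- [FMSSW07] J. Feldman, T. Malkin, R. Servedio, C. Stein, M. Wainwright. LP decoding corrects a constant fraction of errors. *IEEE Trans. Inf. Theory*, 2007.
- [GGMT25] W. T. Gowers, B. Green, F. Manners, T. Tao. On a conjecture of Marton. *Ann. of Math.*, 2025. arXiv:2311.05762.
- [GLRSW24] V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized inapproximability hypothesis under ETH. STOC 2024. arXiv:2311.16587.
- [IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
- [Kho06] S. Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. *SIAM J. Comput.*, 2006.
- [KMS23] S. Khot, D. Minzer, M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. *Ann. of Math.*, 2023.
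- [NT09] D. Needell, J. Tropp. CoSaMP: iterative signal recovery from incomplete and inaccurate samples. *Appl. Comput. Harmon. Anal.*, 2009.
- [SAKSD01] K. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert–Varshamov bound. *IEEE Trans. Inf. Theory*, 2001.
- [SS96] M. Sipser, D. Spielman. Expander codes. *IEEE Trans. Inf. Theory*, 1996.
- [Tan81] R. M. Tanner. A recursive approach to low complexity codes. *IEEE Trans. Inf. Theory*, 1981.
- [TV06] T. Tao, V. Vu. *Additive Combinatorics*. Cambridge University Press, 2006.
- [Vid13] M. Viderman. Linear-time decoding of regular expander codes. *ACM Trans. Comput. Theory*, 2013.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.*, 1986.
- [ZG25] Z. Zhou, Z. Guo. Improved decoding of Tanner codes. ISIT 2025. Extended version: arXiv:2501.12293.
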